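# Optimal Global Complexity of Restarted BFGS for Nonconvex Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical BFGS method may fail on nonconvex problems, and the known worst-case bounds for its safeguarded variants are no better than that of gradient descent. We prove that restarts turn it into an optimal method. For a function with Lipschitz continuous gradient and Hessian, restarted BFGS finds an $\epsilon$-stationary point in $O(\epsilon^{-7/4})$ iterations, in any dimension, with the backtracking, Armijo–Goldstein or Wolfe–Powell line search. This matches the lower bound for all first-order methods. Neither the update formula nor the objective is modified, and the output is an explicit affine combination of the iterates. The bound adapts to the spectrum of the Hessian, and its exponent can be attained without knowing any problem constant. Keeping some curvature information between restarts gives further gains. For Hessians of bounded nuclear norm, we obtain $O(\epsilon^{-8/5})$ oracle calls, in place of the previously known $\tilde O(\epsilon^{-5/3})$.

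## 1. Introduction

### 1.1 Motivation

BFGS is the standard method for smooth unconstrained minimization when only gradients are available [21]. Most of its theory, however, concerns convex functions. Global convergence with inexact line search was proved by Powell [23] and by Byrd and Nocedal [4]. Explicit rates are much more recent. Local rates were given in [26], and global rates for strongly convex functions by Rodomanov [25] and by Jin, Jiang and Mokhtari [12]. Later work covered strongly self-concordant [13] and smooth convex [9] functions. The paper [25], which is our starting point, also showed that restarting from a small Hessian approximation shortens the delay before superlinear convergence.

Without convexity, the method can fail. The gradient norm may stay bounded away from zero under the Wolfe conditions [7], for any choice of their constants [8], and even under exact line search [19]. Convergence can be restored by modifying the update [14] or by adding safeguards on the search direction [3, 24]. The resulting guarantees for finding a point with $\|\nabla f(x)\|\le\epsilon$ are at best $O(\epsilon^{-2})$, which gradient descent already achieves.

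Much more is known for other methods. Let the gradient and the Hessian be Lipschitz continuous with constants $L$ and $L_2$, and let $F_0$ be the initial function residual. The oracle complexity

$$O\bigl(L^{1/2}L_2^{1/4}F_0\,\epsilon^{-7/4}\bigr)\tag{1.1}$$

was obtained up to logarithms in [2, 5, 27], and without them by restarted momentum methods [15, 18]. Zhou [29] proved that, for small $\epsilon$ and large dimension, no deterministic first-order method improves on (1.1). Randomization does not help either [28].

Better bounds are possible under additional structure. In dimension $n$, reusing Hessians [10] leads to $O(n^{1/3}\epsilon^{-3/2}+n)$ gradient evaluations [1, 6]. If the Hessian has a bounded Schatten $q$-norm, then $\tilde O(\epsilon^{-3/2-q/(2+4q)})$ evaluations suffice, even for second-order stationarity [16]. There are also quasi-Newton schemes with complexity $O(n^{1/4}\epsilon^{-13/8})$ [11, 17]; see [20] for further progress. These schemes rely on online learning or momentum and are far from the classical method.

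This leaves open whether the classical BFGS iteration has any provable advantage over gradient descent on nonconvex problems. We show that, with restarts, it attains (1.1).

### 1.2 Overview of Main Results and Contributions

We minimize a twice continuously differentiable function $f$ that is bounded below. Our basic result concerns one run of classical BFGS from the Hessian approximation $\mu I$, where $\mu>0$ is arbitrary. Suppose that $K$ iterations decrease $f$ by $D$. Theorem 4.4 shows that

$$\min_{k<K}\|\nabla f(\bar x_k)\|=O\Bigl(\sqrt{\mu D}+\frac{L_2D}{\mu}+\frac{\sqrt{LD}}{K}\Bigr),\tag{1.2}$$

where $\bar x_k$ is an explicit affine combination of $x_0,\dots,x_k$. The last term is of accelerated order, since the corresponding term for gradient descent is $\sqrt{LD/K}$. Thus, each run either makes good progress or finds a nearly stationary point. We derive three results from this analysis.

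1. **Optimal complexity** (Theorem 5.1, Corollary 5.2). Take $\mu\sim\sqrt{L_2\epsilon}$ and restart whenever $f$ has decreased by a fixed amount. Then the number of iterations is
$$O\Bigl(\min_{m\ge0}\bigl\{1+m+\Lambda_m^{1/2}(L_2\epsilon)^{-1/4}\bigr\}\cdot\bigl(1+L_2^{1/2}F_0\,\epsilon^{-3/2}\bigr)\Bigr),\tag{1.3}$$
where $\Lambda_m$ bounds the $(m+1)$-th largest eigenvalue of the Hessian from above. The choice $m=0$ gives (1.1). The method needs neither $L$ nor $\Lambda_m$. With an interpolation line search, an iteration costs two oracle calls (Lemma 5.3), so the oracle complexity is optimal up to a constant factor.

2. **No knowledge of constants** (Theorem 5.4). A fixed restart schedule, independent of $f$ and $\epsilon$, also gives $O(\epsilon^{-7/4})$ iterations.

3. **Restarts with memory** (Theorem 6.2). Building the initial matrix from directions found in earlier runs gives $O(\epsilon^{-3/2-q/(6+4q)})$ oracle calls for Hessians of bounded Schatten $q$-norm. For every $q>0$, this exponent is smaller than that of [16], which is the best we know for any first-order method. The same algorithm attains both the $\epsilon^{-7/4}$ and the $n^{1/3}\epsilon^{-3/2}$ bounds.

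Restarting after sufficient progress and returning an average are ideas of Li and Lin [15], and the small initial matrix is suggested by [25]. The new ingredient is that, with such a matrix, the BFGS directions are nearly conjugate and remain of controlled length for *any* standard line search. This follows from two identities for the update, and it requires neither convexity nor a separate treatment of negative curvature.

Our guarantees concern the points $\bar x_k$, not the iterates themselves. They improve on gradient descent only when $\mu$ is small compared with $L$, and they give only first-order stationarity. We have not optimized the absolute constants.

### 1.3 Notation

We work in $\mathbb R^n$ with the Euclidean norm and the corresponding operator norm. The eigenvalues of a symmetric matrix $A$ are $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, and we put $\lambda_i(A)=0$ for $i>n$. We write $[t]_+=\max\{t,0\}$ and $\ln_+t=\ln\max\{t,1\}$. An oracle call returns $f$ and $\nabla f$ at one point. Unless stated otherwise, $O(\cdot)$ hides only absolute constants and the line search parameters.

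## 2. BFGS Update and Its Properties

For $H\succ0$ and $\langle\gamma,\delta\rangle>0$, the BFGS update is

$$\operatorname{InvBFGS}(H,\delta,\gamma)=V^THV+\frac{\delta\delta^T}{\langle\gamma,\delta\rangle},\qquad V=I-\frac{\gamma\delta^T}{\langle\gamma,\delta\rangle}.\tag{2.1}$$

The result is positive definite. With $G=H^{-1}$, its inverse is

$$G-\frac{G\delta\delta^TG}{\langle G\delta,\delta\rangle}+\frac{\gamma\gamma^T}{\langle\gamma,\delta\rangle}.$$

This section involves no objective function. Let $g_0,\dots,g_k$ be nonzero vectors, let $\mu>0$, and let $H_0=\mu^{-1}I$. For $i<k$, take $h_i>0$ and set

$$\delta_i=-h_iH_ig_i,\qquad \gamma_i=g_{i+1}-g_i,\qquad H_{i+1}=\operatorname{InvBFGS}(H_i,\delta_i,\gamma_i),$$

assuming that $\langle\gamma_i,\delta_i\rangle>0$. Denote $G_i=H_i^{-1}$ and

$$w_i=\frac1{\langle g_i,H_ig_i\rangle},\qquad p_i=-w_iH_ig_i,\qquad a_i=-\langle g_i,\delta_i\rangle,\qquad b_i=\langle\gamma_i,\delta_i\rangle .$$

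Thus $p_i$ is the search direction normalized by $\langle g_i,p_i\rangle=-1$. We also have $\delta_i=a_ip_i$ and $h_i=a_iw_i$. Let

$$W_k=\sum_{i\le k}w_i,\qquad W_{-1}=0,\qquad B_k=\sum_{i<k}b_i .$$

Since $G_i\delta_i=-h_ig_i$, the updates add up to

$$G_k=\mu I+\sum_{i<k}\Bigl(\frac{\gamma_i\gamma_i^T}{b_i}-w_ig_ig_i^T\Bigr).\tag{2.2}$$

Powell's convergence proofs [22, 23] use the trace of such a formula. We apply it to the vector $p_k$ instead. Define the following coefficients, which depend on $k$:

$$\alpha_i=-\langle g_i,p_k\rangle\quad(i\le k),\qquad \beta_i=\frac{\langle\gamma_i,p_k\rangle}{b_i}\quad(i<k).\tag{2.3}$$

**Lemma 2.1.** *We have*

$$\sum_{i\le k}w_i\alpha_ig_i+\sum_{i<k}\beta_i\gamma_i=-\mu p_k.\tag{2.4}$$

*If $B_kW_{k-1}\le\frac1{16}$, then*

$$\mu\|p_k\|^2+\sum_{i<k}\frac{\langle\gamma_i,p_k\rangle^2}{b_i}\le\frac{16}9W_k,\qquad \sum_{i\le k}w_i|\alpha_i-1|\le\frac13W_k.\tag{2.5}$$

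*Proof.* Apply (2.2) to $p_k$. Since $G_kp_k=-w_kg_k$ and $\alpha_k=1$, this gives (2.4). Taking the inner product of (2.4) with $p_k$, we obtain

$$N^2:=\mu\|p_k\|^2+\sum_{i<k}b_i\beta_i^2=\sum_{i\le k}w_i\alpha_i^2 .$$

For $i<k$, we have $\alpha_i-1=\langle g_k-g_i,p_k\rangle=\sum_{j=i}^{k-1}b_j\beta_j$. By the Cauchy–Schwarz inequality, $|\alpha_i-1|\le N\sqrt{B_k}$. Hence

$$\Bigl(\sum_{i\le k}w_i(\alpha_i-1)^2\Bigr)^{1/2}\le N\sqrt{B_kW_{k-1}}\le\frac N4 .$$

The triangle inequality now gives $N\le\sqrt{W_k}+N/4$, which is the first bound in (2.5). The second follows from $\sum_iw_i|\alpha_i-1|\le\sqrt{W_k}\,N/4$. ∎

The inverse update controls the differences between consecutive directions. Put $p_{-1}=0$.

**Lemma 2.2.** *We have*

$$\sum_{i\le k}\frac{(p_i-p_{i-1})(p_i-p_{i-1})^T}{w_i}\preceq\frac1\mu I+\sum_{i<k}b_ip_ip_i^T.\tag{2.6}$$

*Proof.* Since $H_ig_i=-p_i/w_i$, we have

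$$\hat H_i:=H_i-\frac{p_ip_i^T}{w_i}=(I+p_ig_i^T)H_i(I+g_ip_i^T)\succeq0 .$$

Fix $i<k$, and let $U=I+g_{i+1}p_i^T$ and $V=I-\gamma_i\delta_i^T/b_i$. From $\delta_i=a_ip_i$ and $\langle g_{i+1},\delta_i\rangle=b_i-a_i$, we get

$$VU=I+g_ip_i^T,\qquad U^T\delta_i=b_ip_i .$$

Therefore, by (2.1),

$$U^TH_{i+1}U=\hat H_i+b_ip_ip_i^T .$$

On the other hand, expanding the left-hand side and using $H_{i+1}g_{i+1}=-p_{i+1}/w_{i+1}$ gives

$$U^TH_{i+1}U=\hat H_{i+1}+\frac{(p_{i+1}-p_i)(p_{i+1}-p_i)^T}{w_{i+1}} .$$

Equate the two expressions, sum over $i<k$, and use $\hat H_k\succeq0$ and $\hat H_0+p_0p_0^T/w_0=\mu^{-1}I$. ∎

## 3. BFGS Method

From now on, $f\colon\mathbb R^n\to\mathbb R$ is twice continuously differentiable and $f_*=\inf f>-\infty$.

> **Algorithm 1: BFGS Method**
>
> **Initialization.** Choose $x_0\in\mathbb R^n$ and $\mu>0$. Set $H_0=\mu^{-1}I$.
>
> **Iteration $k\ge0$.**
> 1. Compute $g_k=\nabla f(x_k)$ and choose $h_k>0$.
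> 2. Set $x_{k+1}=x_k-h_kH_kg_k$.
> 3. Set $\delta_k=x_{k+1}-x_k$ and $\gamma_k=\nabla f(x_{k+1})-g_k$.
> 4. If $\langle\gamma_k,\delta_k\rangle>0$, set $H_{k+1}=\operatorname{InvBFGS}(H_k,\delta_k,\gamma_k)$. Otherwise, stop with a *breakdown*.

We use the notation of Section 2. We also assume that $g_k\ne0$ for all $k$, since otherwise an exact stationary point has been found. The step sizes must give sufficient decrease and must not be too short.

**Assumption 3.1.** *There are constants $\eta_1,\eta_2\in(0,1)$ such that, at every iteration,*

$$f(x_k)-f(x_{k+1})\ge\eta_1a_k,\tag{3.1}$$

*and either $h_k\ge1$ or*

$$\langle\nabla f(x_k+\tau\delta_k),\delta_k\rangle\ge-\eta_2a_k\quad\text{for some }\tau\in(0,2].\tag{3.2}$$

Throughout, we write $\nu=1-\eta_2$ and $\eta=\eta_1\nu$.

**Example 3.2** (Wolfe–Powell line search). The Wolfe conditions are (3.1) and (3.2) with $\tau=1$.

**Example 3.3** (Armijo–Goldstein line search). Here (3.1) is imposed together with $f(x_k)-f(x_{k+1})\le\eta_2a_k$. The mean value theorem gives (3.2) with some $\tau\in(0,1)$.

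**Example 3.4** (Backtracking line search). Let $h_k$ be the first of $1,\frac12,\frac14,\dots$ that satisfies (3.1). If $h_k<1$, then the step $2h_k$ was rejected, so $f(x_k+2\delta_k)-f(x_k)>-2\eta_1a_k$. The mean value theorem gives (3.2) with $\eta_2=\eta_1$.

Identity (2.4) exhibits a combination of gradients that is short when $W_k$ is large. Our output is the same combination of the iterates:

$$\bar x_k=\frac1{Z_k}\Bigl(\sum_{i\le k}w_i\alpha_ix_i+\sum_{i<k}\beta_i\delta_i\Bigr),\qquad Z_k=\sum_{i\le k}w_i\alpha_i .\tag{3.3}$$

It is defined whenever $H_k$ is defined and $Z_k\ne0$, and it costs $O(nk)$ operations. For a strongly convex quadratic with exact line search, $\alpha_i=1$, $\beta_i=0$ and $w_i=\mu/\|g_i\|^2$. In that case, (3.3) is the minimal residual smoothing of the conjugate gradient iterates [30].

## 4. Analysis of a Single Run

Let $A=\nabla^2f(x_0)$. Fix $\rho>0$, $\omega\ge0$ and $\bar W>0$ such that

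$$\|\nabla^2f(x)-A\|\le\omega\ \text{ whenever }\|x-x_0\|\le\rho,\qquad 16(\mu+\omega)\rho^2\bar W\le1.\tag{4.1}$$

Denote

$$\Delta=\frac{\eta\mu\rho^2}{36},\qquad S=\frac{\nu\mu\rho^2}{36},\qquad R=\frac43\sqrt{\frac{\bar W}\mu},\qquad \chi=\omega R^2S.\tag{4.2}$$

Direct substitution into (4.1) gives

$$S\bar W\le\frac\nu{576},\qquad \chi\le\frac\nu{324},\qquad RS\le\frac\rho{108}.\tag{4.3}$$

We call an index $k\ge0$ *regular* if $x_k$ has been generated and

$$f(x_0)-f(x_k)\le\Delta,\qquad W_{k-1}\le\bar W .$$

The next three lemmas use Assumption 3.1 only for iterations $0,\dots,k-1$.

**Lemma 4.1.** *Let $k$ be regular. Then $\sum_{i<k}a_i\le S$ and, for all $i<k$,*

$$\|p_i\|\le R,\qquad \frac\nu4a_i\le b_i\le3a_i.\tag{4.4}$$

*In particular, $H_k$ is defined, $\|x_k-x_0\|\le RS$, and (2.5) holds with any $j\le k$ in place of $k$.*

*Proof.* The first claim follows from (3.1) and $\Delta=\eta_1S$. We prove (4.4) by induction. Suppose that it holds for all indices smaller than $i$, where $i<k$. Then $B_iW_{i-1}\le3S\bar W\le\frac1{16}$. By Lemma 2.1 and $W_i\le\bar W$, we get $\|p_i\|\le R$.

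It follows that the points $x_i+\tau\delta_i$, $\tau\in[0,2]$, lie within distance $2RS\le\rho$ of $x_0$. Let

$$\varphi(\tau)=\frac{f(x_i+\tau\delta_i)}{a_i},\qquad \kappa=a_i\langle Ap_i,p_i\rangle .$$

Then $\varphi'(0)=-1$ and $|\varphi''-\kappa|\le\omega R^2a_i\le\chi$ on $[0,2]$.

Since $h_i=a_iw_i\le S\bar W<1$, condition (3.2) holds. It gives $\nu\le\varphi'(\tau)-\varphi'(0)\le\tau(\kappa+\chi)$, so $\kappa\ge\nu/2-\chi$. Condition (3.1) gives $0>\varphi(1)-\varphi(0)\ge-1+(\kappa-\chi)/2$, so $\kappa\le2+\chi$. Therefore,

$$\frac{b_i}{a_i}=\varphi'(1)-\varphi'(0)\in\Bigl[\frac\nu2-2\chi,\;2+2\chi\Bigr]\subset\Bigl[\frac\nu4,\;3\Bigr].$$

This proves (4.4). The remaining claims follow because $b_i>0$ for all $i<k$ and $B_kW_{k-1}\le3S\bar W\le\frac1{16}$. ∎

We next show that $\bar x_k$ is nearly stationary once $W_k$ is large. Note that regularity of $k$ puts no upper bound on $W_k$.

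**Lemma 4.2.** *Let $k$ be regular. Then $\bar x_k$ is defined, $\|\bar x_k-x_0\|\le\rho$, and*

$$\|\nabla f(\bar x_k)\|\le2\sqrt{\frac\mu{W_k}}+2\omega\rho.\tag{4.5}$$

*Proof.* By (2.5), we have $Z_k\ge\frac23W_k$ and $\sum_iw_i|\alpha_i|\le\frac43W_k$. For $i<k$, we also have $\|p_i\|^2\le16W_k/(9\mu)$. Together with (4.4), this gives

$$\sum_{i<k}\frac{\|\delta_i\|^2}{b_i}\le\frac{4S}\nu\cdot\frac{16W_k}{9\mu}=\frac{16}{81}\rho^2W_k .$$

Since $\sum_ib_i\beta_i^2\le\frac{16}9W_k$, the Cauchy–Schwarz inequality yields $\sum_i|\beta_i|\|\delta_i\|\le\frac{16}{27}\rho W_k$. Hence

$$\|\bar x_k-x_0\|\le\ell:=\frac1{Z_k}\Bigl(\sum_{i\le k}w_i|\alpha_i|\|x_i-x_0\|+\sum_{i<k}|\beta_i|\|\delta_i\|\Bigr)\le2RS+\frac89\rho\le\rho .$$

Let $e(x)=\nabla f(x)-g_0-A(x-x_0)$. This map vanishes at $x_0$ and is $\omega$-Lipschitz on the ball $\|x-x_0\|\le\rho$. By (2.4) and (3.3),

$$\nabla f(\bar x_k)+\frac{\mu p_k}{Z_k}=e(\bar x_k)-\frac1{Z_k}\Bigl(\sum_{i\le k}w_i\alpha_ie(x_i)+\sum_{i<k}\beta_i\bigl[e(x_{i+1})-e(x_i)\bigr]\Bigr).$$

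The right-hand side has norm at most $2\omega\ell\le2\omega\rho$. Finally, (2.5) gives $\mu\|p_k\|/Z_k\le2\sqrt{\mu/W_k}$. ∎

The last lemma is the source of acceleration. It shows that a long sequence of regular indices forces many Hessian eigenvalues to be of order $k^2$.

**Lemma 4.3.** *Let $k\ge1$ be regular. Then there is a subspace $\mathcal U\subset\operatorname{span}\{\delta_0,\dots,\delta_{k-1}\}$ with $\dim\mathcal U>k/4$ such that*

$$\langle Av,v\rangle\ge\frac{k^2}{4\rho^2\bar W}\|v\|^2\quad\text{for all }v\in\mathcal U.\tag{4.6}$$

*In particular, $\lambda_{\lfloor k/4\rfloor+1}(A)\ge k^2/(4\rho^2\bar W)$.*

*Proof.* **i.** We first show that the directions are nearly conjugate. Let $v=\sum_{i<k}c_ip_i$ and $E=\sum_{i<k}c_i^2b_i/a_i^2$. By (4.1), $\|Ap_i-\gamma_i/a_i\|\le\omega R$. In the expansion of $\langle Av,v\rangle$, we use the symmetry of $A$ to apply it always to the direction with the smaller index. This gives

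$$\langle Av,v\rangle\ge E-2\sum_{j<k}|c_j|\sum_{i<j}\frac{|c_i|\,|\langle\gamma_i,p_j\rangle|}{a_i}-\omega R^2\Bigl(\sum_{i<k}|c_i|\Bigr)^2 .$$

By the Cauchy–Schwarz inequality and (2.5) at index $j$, each inner sum is at most $\frac43\sqrt{E\bar W}$. By (4.4),

$$\Bigl(\sum_i|c_i|\Bigr)^2\le E\sum_i\frac{a_i^2}{b_i}\le\frac{4SE}{\nu}.$$

Using (4.3), we obtain

$$\langle Av,v\rangle\ge\Bigl(1-\frac{16}3\sqrt{\frac{S\bar W}\nu}-\frac{4\chi}\nu\Bigr)E\ge\frac E2\ge\frac\nu8\sum_{i<k}\frac{c_i^2}{a_i}.\tag{4.7}$$

**ii.** Fewer than $k/4$ indices $i<k$ have $a_i>4S/k$, and fewer than $k/4$ have $w_i>4\bar W/k$. Hence there is a set $\mathcal I$ of more than $k/4$ indices, all of the same parity, such that $a_i\le4S/k$ and $w_i\le4\bar W/k$ for $i\in\mathcal I$. Let $\mathcal U$ consist of the vectors

$$v=\sum_{i\in\mathcal I}u_i(p_i-p_{i-1}),\qquad u_i\in\mathbb R .$$

No two indices in $\mathcal I$ are consecutive, so the coefficient of $p_i$ in this sum is $u_i$ for each $i\in\mathcal I$. By (4.7),

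$$\langle Av,v\rangle\ge\frac{\nu k}{32S}\sum_{i\in\mathcal I}u_i^2.\tag{4.8}$$

In particular, $v\ne0$ if $u\ne0$, so $\dim\mathcal U=|\mathcal I|$.

**iii.** Apply Lemma 2.2 at index $k-1$. The right-hand side of (2.6) is at most $(\mu^{-1}+3SR^2)I\preceq\frac9{8\mu}I$. Therefore, the matrix with columns $(p_i-p_{i-1})/\sqrt{w_i}$ has squared norm at most $\frac9{8\mu}$, and

$$\|v\|^2\le\frac9{8\mu}\sum_{i\in\mathcal I}w_iu_i^2\le\frac{9\bar W}{2\mu k}\sum_{i\in\mathcal I}u_i^2 .$$

Combining this with (4.8) and the definition of $S$, we get (4.6). The eigenvalue bound follows from the Courant–Fischer theorem. ∎

**Theorem 4.4.** *Let Algorithm 1 run under Assumption 3.1 for $K\ge1$ iterations, or until a breakdown if it comes earlier. Let $D$ be the total decrease of $f$, and denote*

$$\rho=6\sqrt{\frac D{\eta\mu}},\qquad \omega=\max_{\|x-x_0\|\le\rho}\|\nabla^2f(x)-A\|,\qquad \Lambda=[\lambda_{\lfloor K/4\rfloor+1}(A)]_+ .$$

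*Then, for some $k<K$, the point $\bar x_k$ is defined and*

$$\|\nabla f(\bar x_k)\|\le\rho\Bigl(8\mu+6\omega+\frac{6\sqrt{\mu\Lambda}}K\Bigr).\tag{4.9}$$

*In particular, if the Hessian is $L_2$-Lipschitz, then*

$$\|\nabla f(\bar x_k)\|\le48\sqrt{\frac{\mu D}\eta}+\frac{216L_2D}{\eta\mu}+\frac{36}K\sqrt{\frac{\Lambda D}\eta}.\tag{4.10}$$

*Proof.* Define $\bar W$ by

$$\frac1{\bar W}=\rho^2\max\Bigl\{16(\mu+\omega),\ \frac{9\Lambda}{K^2}\Bigr\}.$$

Then (4.1) holds and $\Delta=D$.

Suppose that $W_k\le\bar W$ for every $k<K$ for which $H_k$ is defined. Then all indices of the run are regular. By Lemma 4.1, there is no breakdown, so the index $K$ is regular too. Lemma 4.3 then shows that $\Lambda>0$ and $\Lambda\ge\frac94\Lambda$, which is impossible.

Thus, there is a smallest $k<K$ with $W_k>\bar W$. This index is regular, and Lemma 4.2 gives

$$\|\nabla f(\bar x_k)\|\le8\rho\sqrt{\mu(\mu+\omega)}+\frac{6\rho\sqrt{\mu\Lambda}}K+2\omega\rho .$$

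Since $\sqrt{\mu(\mu+\omega)}\le\mu+\omega/2$, we obtain (4.9). Substituting $\omega\le L_2\rho$ gives (4.10). ∎

The first two terms in (4.10) are what one expects from a Newton step regularized by $\mu I$. In this sense, the initial matrix acts as a regularizer, although the method only ever sees $f$. These two terms do not decrease as the run continues, which is the reason for restarting.

## 5. BFGS with Restarts

Let $y_0$ be the starting point. Denote

$$F_0=f(y_0)-f_*,\qquad \Lambda_m=\sup_{f(x)\le f(y_0)}[\lambda_{m+1}(\nabla^2f(x))]_+ .$$

> **Algorithm 2: BFGS with Restarts**
>
> **Input.** A point $y_0$ and numbers $\mu,\rho>0$. Set $\Delta=\eta\mu\rho^2/36$ and $\bar W=1/(36\mu\rho^2)$.
>
> **Run $t\ge0$.** Start Algorithm 1 from $x_0=y_t$. At each iterate $x_k$, perform two tests.
> 1. If $f(x_0)-f(x_k)>\Delta$, set $y_{t+1}=x_k$ and begin the next run. This test precedes the computation of $H_k$.
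> 2. Otherwise, if $W_k>\bar W$, stop and return $\bar x_k$.

**Theorem 5.1.** *Let Assumption 3.1 hold, and suppose that $\|\nabla^2f(x)-\nabla^2f(y)\|\le\mu$ whenever $\|x-y\|\le\rho$. Then Algorithm 2 never breaks down and returns a point $\bar x$ with $\|\nabla f(\bar x)\|\le14\mu\rho$. Its total number of iterations is at most*

$$K(\mu)\Bigl(1+\frac{36F_0}{\eta\mu\rho^2}\Bigr),\qquad K(\mu):=1+\min_{m\ge0}\Bigl\{4m+\frac13\sqrt{\frac{\Lambda_m}\mu}\Bigr\}.\tag{5.1}$$

*Proof.* In every run, (4.1) holds with $\omega=\mu$. If $x_k$ does not trigger a restart, then $k$ is regular, so $H_k$ is defined by Lemma 4.1. If the method stops at $x_k$, then Lemma 4.2 gives

$$\|\nabla f(\bar x_k)\|\le2\sqrt{\mu/\bar W}+2\mu\rho=14\mu\rho .$$

For a regular $k\ge1$, Lemma 4.3 gives $\lambda_{\lfloor k/4\rfloor+1}(\nabla^2f(y_t))\ge9\mu k^2$. Hence, for every $m\ge0$, either $k<4m$ or $9\mu k^2\le\Lambda_m$. Thus $k\le K(\mu)-1$, and each run makes at most $K(\mu)$ iterations. Every run except the last one decreases $f$ by more than $\Delta$, so there are at most $1+F_0/\Delta$ runs. ∎

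Choosing $\mu$ and $\rho$ so that $L_2\rho=\mu$ and $14\mu\rho=\epsilon$, we obtain our main complexity bound.

**Corollary 5.2.** *Let the Hessian be $L_2$-Lipschitz, and take $\mu=\sqrt{L_2\epsilon/14}$ and $\rho=\mu/L_2$. Then Algorithm 2 returns a point with $\|\nabla f(\bar x)\|\le\epsilon$ within the number of iterations given in (1.3). In particular, if the gradient is $L$-Lipschitz and $\epsilon\le\min\{L^2/L_2,\ L_2^{1/3}F_0^{2/3}\}$, this number is*

$$O\bigl(L^{1/2}L_2^{1/4}F_0\,\epsilon^{-7/4}\bigr).$$

Theorem 5.1 has several other consequences.

- Negative eigenvalues do not enter (5.1), and any $m$ large eigenvalues cost only $4m$ extra iterations per run. Since $\Lambda_n=0$, we always have $K(\mu)\le4n+1$, even if the gradient is not Lipschitz continuous.
- Suppose that the gradient is Lipschitz and the Hessian is Hölder continuous with exponent $s\in(0,1]$. Taking $\mu\sim\epsilon^{s/(1+s)}$ and $\rho=\epsilon/(14\mu)$ gives $O(\epsilon^{-(4+3s)/(2+2s)})$ iterations, which is the rate obtained for a momentum method in [18].
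- Limited-memory BFGS with memory $\lfloor K(\mu)\rfloor$ and the fixed initial matrix $\mu^{-1}I$ generates the same iterates. An iteration can therefore be implemented in $O(nK(\mu))$ operations.

### 5.1 Line Search with Two Oracle Calls

Theorem 5.1 counts iterations. To compare it with the lower bounds [28, 29], we must also account for the line search. One step of quadratic interpolation turns out to be enough.

Fix $\eta_1=\frac14$ and $\eta_2=\frac12$, so that $S=\mu\rho^2/72$ and $\Delta=S/4$. At iteration $k$ of Algorithm 2, compute

$$\hat\kappa=2+\frac{f(x_k+2Sp_k)-f(x_k)}{S},$$

and set

$$x_{k+1}=\begin{cases}x_k+2Sp_k,&\text{if }\hat\kappa\le\frac32,\\[2pt] x_k+(2S/\hat\kappa)\,p_k,&\text{otherwise.}\end{cases}\tag{5.2}$$

**Lemma 5.3.** *Theorem 5.1 remains valid with the step rule (5.2) in place of Assumption 3.1. Each iteration makes at most two oracle calls, and all iterates of a run lie within distance $\rho/36$ of its starting point.*

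*Proof.* The proof of Theorem 5.1 uses Assumption 3.1 only for steps that do not trigger a restart. We verify it for these steps by induction on $k$.

When iteration $k$ is performed, $k$ is regular and $W_k\le\bar W$. By Lemma 4.1 and (2.5), $\|p_k\|\le R$. Hence the segment from $x_k$ to $x_k+2Sp_k$ lies within distance $3RS\le\rho/36$ of $x_0$.

If $\hat\kappa\le\frac32$, then $f$ decreases by at least $S/2>\Delta$, and a restart follows.

Now let $\hat\kappa>\frac32$, and put $\varphi(\tau)=f(x_k+2S\tau p_k)/(2S)$. Then $\varphi'(0)=-1$ and $\hat\kappa=2\int_0^1(1-\tau)\varphi''(\tau)\,d\tau$. On $[0,1]$, the function $\varphi''$ is within $2\chi$ of the constant $2S\langle Ap_k,p_k\rangle$, so $|\varphi''-\hat\kappa|\le4\chi$. At $\tau=1/\hat\kappa<1$, this gives

$$\varphi'(\tau)\ge-4\chi\ge-\frac12,\qquad \varphi(\tau)-\varphi(0)\le-\tau\Bigl(\frac12-2\chi\Bigr)\le-\frac\tau4 .$$

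These are the Wolfe conditions with the chosen $\eta_1$ and $\eta_2$. ∎

Thus restarted BFGS attains (1.1) in terms of oracle calls, with no logarithmic factor.

### 5.2 Restarts Without Problem Constants

Theorem 4.4 holds for every $\mu$ and $K$, so the restarts can also follow a schedule fixed in advance.

Choose any $\mu_1>0$. For $t=1,2,\dots$, run Algorithm 1 from the last iterate of the previous run with

$$\mu_t=\mu_1t^{-1/3},\qquad K_t=\lceil t^{1/6}\rceil,$$

for $K_t$ iterations or until a breakdown. In each run, evaluate the gradient at all points $\bar x_k$, $k<K_t$, that are defined. This costs at most one extra gradient per iteration.

**Theorem 5.4.** *Let Assumption 3.1 hold, and let the gradient and the Hessian be Lipschitz continuous with constants $L$ and $L_2$. The first $T$ runs make at most $2T^{7/6}$ iterations and produce a point $\bar x$ with*

$$\|\nabla f(\bar x)\|=O\Bigl(\Bigl[\sqrt{(L+\mu_1)F_0}+\frac{L_2F_0}{\mu_1}\Bigr]T^{-2/3}\Bigr).$$

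*Hence, for a fixed problem, an $\epsilon$-stationary point is found in $O(\epsilon^{-7/4})$ iterations.*

*Proof.* The iteration count follows from $K_t\le2T^{1/6}$. There are at least $T/2$ runs with $T/2<t\le T$, and their total decrease is at most $F_0$. One of them therefore has $D\le2F_0/T\le2F_0/t$. Substitute this bound, together with $\mu=\mu_t$, $K\ge t^{1/6}$ and $\Lambda\le L$, into (4.10). Each of the three terms is then proportional to $t^{-2/3}\le(2/T)^{2/3}$. ∎

## 6. Restarts with Memory

Algorithm 2 discards all curvature information at every restart. Yet the Hessian changes by only $O(\mu)$ during one run, so the directions of large curvature found by Lemma 4.3 stay relevant for many runs. We now store them in the initial matrix.

Using an outdated Hessian as a metric is an idea of [10] and [1], and [1] also uses a final correction along directions of large curvature. We avoid forming the whole Hessian by letting BFGS select the directions to be stored.

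In this section, the Hessian is $L_2$-Lipschitz, and

$$\mu=\sqrt{L_2\epsilon/240},\qquad \rho=\mu/L_2 .$$

All runs use the step rule (5.2) and the tests of Algorithm 2.

> **Algorithm 3: BFGS Restarts with Memory**
>
> **Initialization.** Set $y=y_0$ and $K=1$.
>
> **Cycle.** Set $z=y$ and $\theta=K^2\mu$. Let $Q$ and $Y$ be matrices with $n$ rows and no columns. Repeat the following steps.
> 1. Set $\Gamma=I+YY^T/\theta^2$. Perform a run from $x_0=y$ with $H_0=(\mu\Gamma)^{-1}$, for at most $K$ iterations.
> 2. If the restart test is triggered at $x_k$ (a *successful* run), set $y=x_k$.
> 3. If the stopping test is triggered at $x_k$, return $\bar x_k-\theta^{-2}QY^T\Gamma^{-1}\nabla f(\bar x_k)$.
> 4. If neither test is triggered at $x_0,\dots,x_K$ (a *long* run), keep $y$. Extend the columns of $Q$ to an orthonormal basis of $\operatorname{range}Q+\operatorname{span}\{\delta_0,\dots,\delta_{K-1}\}$. For each new column $u$, append to $Y$ the column $[\nabla f(z+ru)-\nabla f(z)]/r$, where $r=\rho/(2\sqrt n)$.
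>
> Begin a new cycle as soon as the current one contains $K^2$ successful runs or $K^2$ long runs. In the latter case, first double $K$.

A run with $H_0=(\mu\Gamma)^{-1}$ is a run of Algorithm 1 on the function $\tilde x\mapsto f(\Gamma^{-1/2}\tilde x)$, and formula (3.3) commutes with this change of variables. Since $\Gamma\succeq I$, the new function also has an $L_2$-Lipschitz Hessian, and distances in the original variables are no larger than in the new ones. Lemmas 4.1–4.3 and 5.3 therefore apply.

Let $A_z=\nabla^2f(z)$. Each column of $Y-A_zQ$ has norm at most $L_2r/2$, and each successful run moves $y$ by at most $\rho/36$. Hence, throughout a cycle,

$$\|Y-A_zQ\|\le\frac\mu4,\qquad \|y-z\|\le\frac{K^2\rho}{36},\qquad \|\nabla^2f(y)-A_z\|\le\frac\theta{36}.\tag{6.1}$$

The number of long runs is governed by the following *effective dimension*, which is nonincreasing in $\theta$:

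$$n(\theta)=\min\Bigl\{n,\ \sup_{f(x)\le f(y_0)}\sum_{i=1}^n\ln_+\frac{2|\lambda_i(\nabla^2f(x))|}\theta\Bigr\}.$$

**Lemma 6.1.** *If a cycle contains $j$ long runs, then $jK\le4n(\theta)$.*

*Proof.* **i.** Consider a long run, and mark the matrices after it by primes. The index $K$ is regular. By Lemma 4.3, there is a subspace $\mathcal U\subset\operatorname{range}Q'$ with $\dim\mathcal U>K/4$ on which

$$\langle\nabla^2f(y)v,v\rangle\ge9\theta\langle\Gamma v,v\rangle .$$

Write $v\in\mathcal U$ as $v=Q'c$, where $\|c\|=\|v\|$. By (6.1) and $\Gamma\succeq I$,

$$\|v\|\,\|Y'^Tv\|\ge\langle Y'c,v\rangle\ge\langle\nabla^2f(y)v,v\rangle-\Bigl(\frac\theta{36}+\frac\mu4\Bigr)\|v\|^2\ge8\theta\langle\Gamma v,v\rangle .$$

Using $\|v\|^2\le\langle\Gamma v,v\rangle$ once more, we obtain

$$\langle\Gamma'v,v\rangle\ge\theta^{-2}\|Y'^Tv\|^2\ge64\langle\Gamma v,v\rangle\quad\text{for all }v\in\mathcal U.\tag{6.2}$$

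**ii.** If $v\in\mathcal U$ also lies in $\operatorname{range}Q$, then the same computation with $Q$ and $Y$ gives $\langle\Gamma v,v\rangle\ge64\langle\Gamma v,v\rangle$, so $v=0$. Thus each long run adds more than $K/4$ columns to $Q$, and $jK\le4n$.

**iii.** Since $\Gamma'\succeq\Gamma$, inequality (6.2) gives $\det\Gamma'\ge64^{K/4}\det\Gamma$. Hence, after $j$ long runs,

$$\ln\det\Gamma\ge\frac{jK}2\ln8 .$$

On the other hand, $Y$ has at most $jK$ columns. Let $s_1\ge s_2\ge\cdots$ be the singular values of $A_z$. By (6.1), the $i$-th singular value of $Y$ is at most $s_i+\theta/4$. Since

$$1+\Bigl(\frac{s_i}\theta+\frac14\Bigr)^2\le\frac{25}{16}\max\Bigl\{1,\frac{2s_i}\theta\Bigr\}^2,$$

we have

$$\ln\det\Gamma\le jK\ln\frac{25}{16}+2\sum_{i=1}^n\ln_+\frac{2s_i}\theta .$$

As $\frac12\ln8-\ln\frac{25}{16}>\frac12$, it follows that $jK\le4\sum_i\ln_+(2s_i/\theta)$. ∎

**Theorem 6.2.** *Let $K_*$ be the smallest integer $K\ge1$ with $K^3>4n(K^2\mu)$. Algorithm 3 returns a point with gradient norm at most $\epsilon$ after*

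$$O\bigl(K_*L_2^{1/2}F_0\,\epsilon^{-3/2}+K_*^3\bigr)\tag{6.3}$$

*oracle calls.*

*Proof.* **i.** By Lemma 6.1, $K$ is doubled only when $K^3\le4n(K^2\mu)$, that is, only when $K<K_*$. Hence $K<2K_*$ throughout.

A run costs $O(K)$ calls, including the finite differences, so a cycle costs $O(K^3)$. The cycles that end with a doubling, together with the final one, cost $O(K_*^3)$ in total. Every other cycle contains $K^2$ successful runs and thus costs $O(K_*)$ per successful run. There are at most $F_0/\Delta=O(L_2^{1/2}F_0\epsilon^{-3/2})$ successful runs. This proves termination and (6.3).

**ii.** It remains to bound the gradient at the output. Let

$$g=\nabla f(\bar x_k),\qquad \xi=\Gamma^{-1}g,\qquad c=\theta^{-2}Y^T\xi .$$

Then $g=\xi+Yc$, and the output is $\bar x_k-Qc$. Lemma 4.2 in the transformed variables gives $\|\bar x_k-y\|\le\rho$ and

$$\|\xi\|^2+\theta^2\|c\|^2=\langle\Gamma^{-1}g,g\rangle\le(14\mu\rho)^2 .$$

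In particular, $\|c\|\le14\rho$. The segment from $\bar x_k$ to $\bar x_k-Qc$ therefore lies within distance $(K^2/36+15)\rho$ of $z$. Let $J$ be the average of the Hessian over this segment. By (6.1),

$$\|Y-JQ\|\le\Bigl(\frac{K^2}{36}+15+\frac14\Bigr)\mu\le16\theta .$$

Consequently,

$$\|\nabla f(\bar x_k-Qc)\|=\|\xi+(Y-JQ)c\|\le17\cdot14\mu\rho<240\mu\rho=\epsilon .\qquad∎$$

Algorithm 3 needs no information about the spectrum. Thus all of the following bounds hold for the same method.

**Corollary 6.3.** *In Theorem 6.2, we have:*

1. *$K_*=O(n^{1/3})$.*
2. *If the gradient is $L$-Lipschitz, then $K_*=O\bigl(1+L^{1/2}(L_2\epsilon)^{-1/4}\bigr)$.*
3. *If $\sum_i|\lambda_i(\nabla^2f(x))|^q\le M^q$ for some $q>0$ whenever $f(x)\le f(y_0)$, then, with a constant depending on $q$,*
$$K_*=O\Bigl(1+\bigl(M/\sqrt{L_2\epsilon}\bigr)^{q/(3+2q)}\Bigr).$$

*Proof.* The first claim follows from $n(\theta)\le n$, and the second from $n(\theta)=0$ for $\theta\ge2L$. For the third, the inequality $\ln_+u\le u^q/q$ gives $n(\theta)\le(2M/\theta)^q/q$. Hence $K^3>4n(K^2\mu)$ as soon as $K^{3+2q}>(4/q)(2M/\mu)^q$. ∎

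In each case, the term $K_*^3$ in (6.3) is of lower order as $\epsilon\to0$. The first two claims recover the bounds of [1, 6] and [15]. For $q=1$, the leading term in (6.3) is

$$O\bigl(M^{1/5}L_2^{2/5}F_0\,\epsilon^{-8/5}\bigr),$$

compared with $\tilde O(M^{1/3}L_2^{1/3}F_0\,\epsilon^{-5/3})$ in [16]. We do not prove that the exponents in the third claim are optimal.
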